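\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Singular relative cones]{Singular relative cones and surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the relative symplectic cone to singular curves, and the gluing formula of Dorfmeister and Li to smoothings of non-normal surfaces. This yields the whole symplectic cone for two classes of surfaces of general type, and confirms Li's conjecture for them. The first consists of the smooth double covers, with ample canonical class, of del Pezzo surfaces of degree at least $3$. It contains a surface at every point of the Noether line. The second consists of certain complete intersections of arbitrary codimension.
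\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented $4$-manifold. Its symplectic cone $\mathcal C_M\subset H^2(M;\R)$ is the set of classes of symplectic forms inducing the orientation. It is open, and invariant under nonzero scalars and orientation preserving diffeomorphisms. For a nonzero class $K$ put
\[
\mathcal P^K=\{\alpha\in H^2(M;\R)\mid \alpha^2>0,\ \alpha\cdot K>0\},
\]
and let $\mathcal P^0$ be the set of all classes of positive square. If $M$ underlies a minimal K\"ahler surface with $p_g>0$ and canonical class $K$, Seiberg--Witten theory gives $\mathcal C_M\subset\mathcal P^K\cup\mathcal P^{-K}$ (\cite{Ta}, \cite{Wi}, \cite{FM}). The following conjecture goes back to Li \cite{Li}.

\begin{conjecture}\label{conj}
For such $M$, we have $\mathcal C_M=\mathcal P^K\cup\mathcal P^{-K}$.
\end{conjecture}

The conjecture holds in Kodaira dimension $0$ (\cite{Ge}, \cite{Li}), and for $p_g=0$ the cone is given by \cite{LL}. Dorfmeister and Li \cite{DL1} proved it for $T^2\times\Sigma_g$ (see also \cite{FV}) and for fiber sums of these products with minimal elliptic surfaces having $p_g=0$. After Hamilton \cite{Ha} found the closure of the cone of $E(2m)$, they settled the elliptic surfaces of positive Euler number \cite{DL2}. For surfaces of general type with $p_g>0$ there are constructions of non-K\"ahler symplectic classes (\cite{Dr}, \cite{LU}), but we have found no determination of the cone in the literature. We prove the following.

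\begin{theorem}\label{double}
Let $Y$ be a del Pezzo surface with $K_Y^2\ge3$, and let $M\to Y$ be a double cover with smooth branch curve and ample canonical class. Then $\mathcal C_M=\mathcal P^K\cup\mathcal P^{-K}$.
\end{theorem}

\begin{theorem}\label{ci}
Let $M\subset\CP^{k+2}$, $k\ge2$, be a smooth complete intersection of multidegree $(d_1,\dots,d_k)$, where $d_1\ge10$ is even and $d_2,\dots,d_k\ge3$ are odd. Then $\mathcal C_M=\mathcal P^K\cup\mathcal P^{-K}$.
\end{theorem}

In particular the conjecture holds for every minimal surface of general type with $K^2=2p_g-4$ and $8\nmid K^2$ (Corollary \ref{noether}).

The plan is that of \cite{DL1}: find the relative cone of a simple surface and pass it through a gluing formula. Our simple surface is a K3 or abelian surface, and it is glued to itself along a singular curve of positive square. Section \ref{rel} treats the relative cone of such a curve, and Section \ref{glue} contains the gluing formula.

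The classes obtained by gluing lie in a small subspace of $H^2(M;\R)$, so we move them by diffeomorphisms, as is done in \cite{Ha} and \cite{DL2}. For most classes Ratner's theorem suffices. This use of it follows Kapovich \cite{Ka} and Entov--Verbitsky \cite{EV}. It leaves out the classes with discrete orbit, among them all rational classes, and each of these orbits has to be hit exactly. The degenerations of Section \ref{apps} are designed for that purpose. The facts on monodromy are collected in an appendix.

Conjecture \ref{conj} remains open in general. The method needs large monodromy, and says nothing about rigid surfaces such as ball quotients.

\section{The relative cone of a singular curve}\label{rel}

Let $(Z,J)$ be a smooth connected projective surface. Divisors have real coefficients. We write $D'<D$ if both are effective with the same support and every coefficient of $D'$ is smaller than that of $D$.

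\begin{definition}
A \emph{boundary} is a nef effective divisor $D$ for which some $D'<D$ is ample. Its support is denoted by $B$, and $W=Z\setminus B$. The relative cone $\mathcal C_Z^B$ is the set of classes of symplectic forms on $Z$ which tame $J$ near $B$. We put
\[
\mathcal R(Z,D)=\{\gamma\in H^2(Z;\R)\mid \gamma|_B=0,\ [D']+\gamma\in\mathcal C_Z^B\text{ for some ample }D'<D\}.
\]
\end{definition}

The ample divisors $(1-\epsilon)D+\epsilon D'<D$ converge to $D$. The cone $\mathcal C_Z^B$ is open. Hence if $D$ is ample, $\gamma|_B=0$ and $[D]+\gamma\in\mathcal C_Z^B$, then $\gamma\in\mathcal R(Z,D)$.

We take $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $D=\sum a_iB_i$ with $B_i=\{\sigma_i=0\}$. A smooth closed real $(1,1)$-form in the class $[D]$ equals $dd^c\varphi$ on $W$, where $\varphi+\sum a_i\log|\sigma_i|^2$ is smooth on $Z$. We call $\varphi$ a potential of the form.

\subsection{Forms with compact support}

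\begin{lemma}\label{cut}
Let $\theta\in[D]$ be a smooth closed $(1,1)$-form which is positive on $W$. If the image of $\tilde\gamma\in H^2_c(W;\R)$ lies in $\mathcal R(Z,D)$, then $\tilde\gamma$ has a compactly supported representative $\tau$ such that $\theta+\tau$ is symplectic on $W$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the image. Take an ample $D'<D$ and a symplectic form $\omega\in[D']+\gamma$ taming $J$ near $B$. Fix $\epsilon>0$ with $(1+\epsilon)D'<D$, a K\"ahler form $\omega_0\in[D']$ with potential $\varphi$, and a representative $\tau_0$ of $\tilde\gamma$. Then $\omega=\omega_0+\tau_0+d\eta$ with $\eta$ smooth on $Z$.

Choose $r$ so large that on $\{\varphi\ge r\}$ the form $\tau_0$ vanishes and $\omega(v,Jv)$, $\omega_0(v,Jv)$ are at least $c|v|^2$, with $c>0$. Let $\chi=\chi(\varphi)$ be nonincreasing, equal to $1$ for $\varphi\le r$ and to $0$ for large $\varphi$. Put
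\[
\tau_1=\tau_0+d\big(\chi\,(\eta-\epsilon\,d^c\varphi)\big),\qquad \omega_1=(1+\epsilon)\omega_0+\tau_1 .
\]
Then $\tau_1$ represents $\tilde\gamma$, and $\omega_1=\omega$ on $\{\varphi\le r\}$. On $\{\varphi\ge r\}$,
\[
\omega_1=\chi\omega+(1-\chi)(1+\epsilon)\omega_0+\chi'\,d\varphi\wedge(\eta-\epsilon\,d^c\varphi).
\]
Write $p^2=d\varphi(v)^2+d\varphi(Jv)^2$ with $p\ge0$. For a constant $C$ independent of $\chi$,
\[
\omega_1(v,Jv)\ge c|v|^2+|\chi'|\Big(\frac{\epsilon p^2}{4\pi}-Cp|v|\Big)\ge\Big(c-\frac{\pi C^2|\chi'|}{\epsilon}\Big)|v|^2 .
\]
So $\omega_1$ is symplectic if $\chi$ decreases slowly enough.

Let $\psi$ be a potential of $\theta$. Then $\psi-(1+\epsilon)\varphi\to\infty$ at $B$. Let $\psi_1$ be the regularized maximum \cite[I.5.18]{De} of $\psi$ and $(1+\epsilon)\varphi+c_0$, for a large constant $c_0$. It is strictly plurisubharmonic on $W$, agrees with the second function near the support of $\tau_1$, and agrees with $\psi$ near $B$. Take $\tau=\tau_1+dd^c(\psi_1-\psi)$.
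\end{proof}

\subsection{Deformations of the pair}

Consider a smooth holomorphic family of surfaces $Z_t$ over a connected base, with boundaries $D_t=\sum a_iB_{i,t}$. Here the irreducible curves $B_{i,t}$ are cut out by sections $\sigma_i$ on the total space. Call the family \emph{regular} if, near each point of the total space, every vector field on the base has a smooth lift along which all $\log|\sigma_i|$ have bounded derivative. This holds wherever the boundary has relative normal crossings.

The next proof is Moser's argument combined with the Liouville flow, as in the theory of Stein manifolds \cite{CE}.

\begin{lemma}\label{transport}
In a regular family, $\mathcal R(Z_t,D_t)$ is invariant under parallel transport.
\end{lemma}

\begin{proof}
The claim is local, so we may assume that one divisor $D'=\sum a_i'B_i<D$ is ample on all fibers. Restrict the family to a path $t\in[0,1]$ and let $\gamma\in\mathcal R(Z_0,D)$. After moving $D'$ towards $D$ we have $\gamma\in\mathcal R(Z_0,D')$. A partition of unity on the base gives a smooth closed form $\theta\in[D']$ on the total space, K\"ahler on each fiber, with a potential $\varphi$. By Lemma \ref{cut} there is $\tau\in\gamma$, compactly supported in $W_0$, with $\theta_0+\tau$ symplectic.

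Let $v$ be the lift of $\partial_t$ in the kernel of $\theta$. By regularity and a partition of unity there is another smooth lift $v_0$ with $v_0\varphi$ bounded. The field $v-v_0$ is vertical and bounded. The fiberwise Liouville field of $d^c\varphi$ is $\xi=\nabla\varphi/4\pi$. For $\epsilon>0$ the function
\[
(v-\epsilon\xi)\varphi\le C+C|\nabla\varphi|-\frac{\epsilon}{4\pi}|\nabla\varphi|^2
\]
is therefore bounded above. Thus the flow of $v-\epsilon\xi$ defines open embeddings $F_t:W_0\to W_t$ for $0\le t\le1$, and $F_t^*\theta_t=e^{-\epsilon t}\theta_0$. The form $e^\epsilon\theta_1+F_{1*}\tau$ is symplectic on $Z_1$ and K\"ahler near the boundary. Its class is $e^\epsilon[D']$ plus the transport of $\gamma$. Finally $e^\epsilon D'<D$ for small $\epsilon$.
\end{proof}

\subsection{K3 surfaces and tori}

Adding holomorphic $2$-forms to K\"ahler forms is an idea from \cite{Dr}.

\begin{lemma}\label{hodge}
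If $\gamma$ is orthogonal to all curves on $Z$ and $D^2+(\gamma^{1,1})^2>0$, then $\gamma\in\mathcal R(Z,D)$.
\end{lemma}

\begin{proof}
For ample $D'<D$ close to $D$, the class $[D']+\gamma^{1,1}$ has positive square and is positive on $D'$ and on every curve. By \cite{Bu}, \cite{La} it is K\"ahler. The class $\gamma-\gamma^{1,1}$ contains the real part of a holomorphic $2$-form, which vanishes on complex lines. The sum of the two forms tames $J$.
\end{proof}

\begin{lemma}\label{plane}
Let $\gamma$ be a vector in a real quadratic space of signature $(2,n)$, $n\ge1$, and let $\delta>0$ satisfy $\delta+\gamma^2>0$. For a nonempty open set of positive planes $\Pi$, the component $\gamma'$ of $\gamma$ orthogonal to $\Pi$ satisfies $\delta+\gamma'^2>0$.
\end{lemma}

\begin{proof}
Take $\Pi\ni\gamma$ if $\gamma^2>0$, and $\Pi\perp\gamma$ if $\gamma^2<0$. If $\gamma^2=0$, isometries make $\gamma$ arbitrarily small.
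\end{proof}

For tori these two lemmas will be enough. For K3 surfaces we need one particular boundary.

\begin{theorem}\label{k3}
Let $Z$ be a K3 surface and $D=\tilde C+R_1+R_2+R_3$ a normal crossing divisor with smooth components. Assume that $|D|$ is base point free, that $D^2>0$, and that the curves orthogonal to $D$ are exactly the $R_i$, which form an $A_3$ chain. Then $D$ is a boundary, and $\mathcal R(Z,D)$ contains every $\gamma$ with $\gamma|_B=0$ and $D^2+\gamma^2>0$.
\end{theorem}

\begin{proof}
The divisor $(1-\epsilon)D-\epsilon^2(3R_1+4R_2+3R_3)$ is ample for small $\epsilon$, so $D$ is a boundary.

The positive planes orthogonal to the four components form a connected complex manifold. Remove the locally finite union of hypersurfaces defined by the $(-2)$-classes in $D^\perp$ which are not combinations of the $R_i$. By the Torelli theorem and the surjectivity of the period map \cite[VIII]{BHPV}, the rest carries a family of marked K3 surfaces containing $Z$. On each member the class $[D]$ is nef, and the curves orthogonal to it are three curves in the classes $[R_i]$. The dimension $h^0(D)=D^2/2+2$ is constant.

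Outside a proper analytic subset, which misses $Z$, the sections vanishing on the $R_i$ form a hyperplane. Their divisors then form a projective bundle. Those with the same normal crossing type as $D$ form the complement of a proper analytic subset. We obtain a connected regular family of pairs which contains $(Z,D)$ and whose periods fill a dense open set.

By Lemma \ref{plane}, some member satisfies $D^2+(\gamma^{1,1})^2>0$ and has Picard number $4$. Apply Lemma \ref{hodge} to it, and then Lemma \ref{transport}.
\end{proof}

\section{The gluing formula for degenerations}\label{glue}

\subsection{Symplectic classes on singular surfaces}

Let $(P,\kappa)$ be a K\"ahler manifold. We consider proper holomorphic families of compact surfaces $X_t\subset P$, each the zero set of a section of a fixed bundle of rank $\dim P-2$. A point is singular if the section is not transverse there. Since a neighborhood of $X_0$ retracts onto $X_0$, there is a specialization map
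\[
\Psi:H^2(X_0)\longrightarrow H^2(X_t)
\]
for $t$ near $0$. It preserves integral classes, intersection numbers, and restrictions of classes on $P$.

\begin{definition}
Let $G\subset X_0$ be closed and contain the singular set. A class $\alpha\in H^2(X_0;\R)$ is \emph{symplectic relative to $G$} if it is represented by a closed form $\Omega$, defined near $X_0$ in $P$, which is K\"ahler near $G$ and has positive square on $X_0\setminus G$. If $G$ is the singular set, we just call $\alpha$ symplectic.
\end{definition}

\begin{lemma}\label{special}
(1) In this situation $\Psi(\alpha)$ is symplectic on $X_t$ for $t$ near $0$, relative to the part of $X_t$ in a fixed closed neighborhood of $G$ in $P$.

(2) A closed form $\tau$ with compact support in the smooth part of $X_0$ extends to a closed form near $X_0$ which vanishes near $X_0\setminus\operatorname{supp}\tau$.
\end{lemma}

\begin{proof}
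Outside any neighborhood of $G$, the surfaces $X_t$ converge to $X_0$ in $C^1$. So the same $\Omega$ serves in (1). For (2), take a relatively compact open subset of the smooth part containing $\operatorname{supp}\tau$. Pull $\tau$ back to a thin tubular neighborhood of it, and extend by zero.
\end{proof}

\subsection{From the resolution to the singular surface}

Let $\bar B\subset X_0$ be a curve containing the singular set. Let $\nu:Z\to X_0$ be a resolution which is an isomorphism over $W=X_0\setminus\bar B$. Assume that $Z$ has a boundary $D$ with support $B=\nu^{-1}(\bar B)$ and $[D]=\nu^*[\kappa]$.

\begin{theorem}\label{gluing}
If $\gamma\in H^2(X_0;\R)$ vanishes on $\bar B$ and $\nu^*\gamma\in\mathcal R(Z,D)$, then $[\kappa]+\gamma$ is symplectic relative to $\bar B$.
\end{theorem}

\begin{proof}
The class $\gamma$ lifts to $H^2_c(W;\R)$. Apply Lemma \ref{cut} with $\theta=\nu^*\kappa$, extend $\tau$ by Lemma \ref{special}(2), and take $\Omega=\kappa+\tau$.
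\end{proof}

The next lemma controls integral classes.

\begin{lemma}\label{descend}
Let $a\in H^2(Z;\Z)$ and $r\in\mathbb Q$. Suppose that $a-r[D]$ vanishes on $B$, and that $r[\kappa]$ has integral degree on each component of $\bar B$. Then $a=\nu^*a_0$ for some $a_0\in H^2(X_0;\Z)$ such that $a_0-r[\kappa]$ vanishes on $\bar B$.
\end{lemma}

\begin{proof}
As a space, $X_0=Z\cup_B\bar B$. The sequence
\[
H^2(X_0;\Z)\to H^2(Z;\Z)\oplus H^2(\bar B;\Z)\to H^2(B;\Z)
\]
is exact, and a class on a curve is determined by its degrees on the components. So the pair $(a,r[\kappa]|_{\bar B})$ lies in the kernel of the second map.
\end{proof}

\subsection{Tori near a simple elliptic point}

Let $\dim P=3$. A point $p\in X_0$ has type $\tilde E_8$ if its local equation is
\[
z^2=(y-e_1x^2)(y-e_2x^2)(y-e_3x^2)+\text{terms of higher weight},
\]
with distinct $e_i$ and weights $(1,2,3)$ for $(x,y,z)$. The higher terms can be removed by a change of coordinates \cite[\S12.6]{AGV}. The link is a circle bundle of degree $-1$ over a torus. Its integral cohomology is torsion free, and each class in its second homology is a multiple of the preimage of a simple closed curve.

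The following is a version of Gompf's perturbation along Lagrangian tori \cite{Go}.

\begin{lemma}\label{torus}
Let $e\in H^2(X_0;\Z)$ be dual to a $2$-cycle in the link of such a point. If $\alpha$ is symplectic on $X_0$, then so is $\alpha+se$ for every $s\in\R$.
\end{lemma}

\begin{proof}
Use coordinates $\zeta$ in which $X_0$ is weighted homogeneous. Near $p$ write $\Omega=dd^c\rho$, where $\rho$ has the strict minimum $0$ at $p$. Replace $\rho$ by the regularized maximum of $\rho$ and $\epsilon(1+|\zeta|^2)$, with $\epsilon$ small. This keeps the class, and makes $\Omega$ a multiple of the standard form near $p$.

The weighted circle action is now Hamiltonian, and a small level set of its moment map on $X_0$ is the link. The preimage of a simple closed curve in the quotient is a Lagrangian torus. In a Weinstein neighborhood of a suitable such torus, $\Omega|_{X_0}=\sum dp_i\wedge dq_i$ and $se$ is represented by $\tau=f(p_1,p_2)\,dp_1\wedge dp_2$ with $f$ compactly supported. Adding $\tau$ does not change the square of the form. Extend $\tau$ by Lemma \ref{special}(2).
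\end{proof}

\section{Symplectic cone of certain surfaces of general type}\label{apps}

Let $M$ be as in Theorem \ref{double} or \ref{ci}. Let $\Lambda\subset H^2(M;\Z)$ be the pullback of $H^2(Y;\Z)$ in the first case, and the span of the hyperplane class $h$ in the second. Lattices are taken modulo torsion. Put $V=\Lambda^\perp$, and write $A=A_\Lambda+A_V$ for the orthogonal decomposition of a class over $\mathbb Q$. The smooth members of each family are related by diffeomorphisms respecting $\Lambda$, so we may use any of them as $M$.

Call an integral class $A'$ a \emph{substitute} for an integral class $A$ if
\[
A'_\Lambda=A_\Lambda,\qquad A'^2=A^2,\qquad A'\cdot f=1\ \text{ for some } f\in V.
\]
The following reduction is proved in the Appendix.

\begin{lemma}\label{reduce}
The lattice $V$ is even. Conjecture \ref{conj} holds for $M$ provided that, whenever $A\in H^2(M;\Z)$, $\beta\in\Lambda\otimes\R$ and $s\in\R$ satisfy
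\begin{equation}\label{data}
\beta\cdot K>0,\qquad(\beta+sA_V)^2>0,
\end{equation}
there is a substitute $A'$ for $A$ with $\beta+sA'_V\in\mathcal C_M$.
\end{lemma}

\subsection{Double covers of del Pezzo surfaces}

Here $M=\{z^2=b\}$ lies in the total space $P$ of $L-K_Y$, with $b\in H^0(2L-2K_Y)$. All projections to $Y$ are denoted by $\pi$. We have $K=\pi^*L$, so $L$ is ample. Since $K_Y^2\ge3$, both $L$ and $-K_Y$ are very ample, and $b_2(Y)\le7$. A K\"ahler form $\kappa\in\pi^*L$ on $P$ is obtained by adding $\epsilon\,dd^c\log(1+|z|^2)$ to a K\"ahler form from $Y$.

\begin{lemma}
There is an irreducible curve $Q=\{q=0\}\in|-2K_Y|$ whose only singularity is a tacnode $p$.
\end{lemma}

\begin{proof}
Let $E=\{\ell=0\}\in|-K_Y|$ be smooth and $p\in E$. The bundle $-2K_Y|_E$ has degree at least $6$, and $H^1(-K_Y)=0$. So some $q_0\in H^0(-2K_Y)$ cuts out $4p+E_0$ on $E$, with $E_0$ reduced, nonempty and disjoint from $p$. In local coordinates $(x,\ell)$, write $q_0=x^4u(x)+\ell q_1$ with $u(0)\neq0$. Subtracting an element of $\ell H^0(-K_Y)$, we make $q_1$ vanish to order two at $p$.

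A general member of the pencil spanned by $q_0$ and $\ell^2$ then has a tacnode at $p$. It is smooth at $E_0$, and elsewhere by Bertini's theorem. The pencil has no fixed component. It is not composite, because its general member is smooth at a base point. Hence that member is irreducible.
\end{proof}

Let $C=\{c=0\}$ be a general curve in $|L|$ through $p$. Near $p$ we can choose coordinates and a trivialization with
\[
C=\{x=0\},\qquad qc^2=x^2y(y-x^2).
\]
Put $X_0=\{z^2=qc^2\}$ and $\bar B=\{z=c=0\}$. The normalization of $X_0$ is $S=\{w^2=q\}$, where $z=wc$. It has one singular point, of type $A_3$, and its minimal resolution $Z$ is a K3 surface. At that point the pair $(S,\pi^*C)$ is isomorphic to $(\{uv=x^4\},\{x=0\})$. Hence
\[
D=\pi^*C=\tilde C+R_1+R_2+R_3
\]
satisfies the hypotheses of Theorem \ref{k3}, and we are in the setting of Theorem \ref{gluing}.

\begin{lemma}\label{lattice}
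The sublattice $\pi^*H^2(Y;\Z)\oplus\langle R_1,R_2,R_3\rangle$ of $H^2(Z;\Z)$ is primitive. Its orthogonal complement $T$ contains classes $f_1,f_2$ with $f_i^2=0$ and $f_1\cdot f_2=1$.
\end{lemma}

\begin{proof}
The lattice $A_3$ has no proper even overlattice, so $\operatorname{Cl}(S)=\operatorname{Pic}(Z)/\langle R_i\rangle$ is torsion free. An element of the primitive closure is algebraic. Its image in $\operatorname{Cl}(S)$ has a multiple coming from $Y$, and is therefore invariant under the covering involution. By Hilbert's Theorem 90 it contains an invariant divisor. Such a divisor is a combination of pullbacks and of the ramification curve, which is irreducible and equivalent to $-\pi^*K_Y$. This proves primitivity.

Thus $T$ is even and indefinite of rank $19-b_2(Y)$, and its discriminant group has $b_2(Y)+1$ generators. The rank exceeds this number by at least $3$. By \cite[Cor.~1.13.5]{Ni}, such a lattice has a hyperbolic plane as a summand.
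\end{proof}

Let $\hat T\subset H^2_c(W;\Z)$ be the preimage of $T$. It is finitely generated and maps onto $T$. We lift $f_1,f_2$ to $\hat T$, and regard elements of $\hat T$ also as classes on $X_0$.

A class $A$ with $A\cdot K$ odd has no substitute supplied by Lemma \ref{descend}. To reach it we pass through an intermediate singular surface. Let $g\in H^0(2L-2K_Y)$ be a product of sections of $L,L,-K_Y,-K_Y$. Choose the first three to vanish at $p$ with differential $dy$, and the last to be nonzero at $p$. Put
\[
X_t=\{z^2=qc^2+tg\}.
\]
Substituting $y=x^2\eta$ gives
\[
qc^2+tg=x^6\big(\eta(\eta-1)+t\tilde g(x,\eta)\big),
\]
where $\tilde g$ is holomorphic and $\tilde g(0,\eta)$ is a cubic polynomial. For small $t\ne0$ the point $p$ of $X_t$ therefore has type $\tilde E_8$. By the implicit function theorem, the branch $\Delta_0=\{y=0\}$ of $Q$ deforms to a branch $\Delta_t=\{y=x^2\eta_t(x)\}$ of the branch curve of $X_t$. It is defined over a disc independent of $t$, and the branch curve is smooth along $\Delta_t\setminus p$.

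\begin{lemma}\label{half}
Let $\lambda\in H^2(Y;\Z)$, and let $t\ne0$ be small. There are $A_t\in H^2(X_t;\Z)$, $u_t\in\hat T$, and a class $e_t$ dual to a $2$-cycle in the link of $p$, such that
\begin{equation}\label{halfeq}
2A_t=\pi^*\lambda+\Psi(u_t)+e_t .
\end{equation}
\end{lemma}

\begin{proof}
Fix a thin closed tubular neighborhood $\mathcal N$ of $C$, and cut each $\Delta_t$ down to a disc in $\mathcal N$. Let $\mathcal N_Z$ and $\mathcal N_t$ be the preimages of $\mathcal N$ in $Z$ and $X_t$. Then $\mathcal N_Z$ retracts onto $B$. Let $W'$ be the closure of its complement, so that $H^2(W',\partial W')=H^2_c(W)$. For small $t$ we identify $W'$ with the closure of $X_t\setminus\mathcal N_t$. On $H^2_c(W)$ the map $\Psi$ is then extension by zero. Let $\tilde\Delta_0\subset\mathcal N_Z$ and $\tilde\Delta_t\subset\mathcal N_t$ be the ramification discs over $\Delta_0$ and $\Delta_t$. Their boundaries are isotopic in $\partial W'$.

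Put $n=\lambda\cdot L$. By Lemma \ref{lattice} and unimodularity there is $a\in H^2(Z;\Z)$ with
\[
a\cdot\pi^*\mu=\lambda\cdot\mu\quad(\mu\in H^2(Y;\Z)),\qquad a\cdot R_i=n\,\tilde\Delta_0\cdot R_i .
\]
In particular $a\cdot D=n=n\,\tilde\Delta_0\cdot D$. Hence $a=n[\tilde\Delta_0]$ on $\mathcal N_Z$.

Let $F\subset\mathcal N_t$ be a conical neighborhood of $p$. On $\mathcal N$ we have $\lambda=n[\Delta_t]$, and on $\mathcal N_t\setminus p$ we have $\pi^*[\Delta_t]=2[\tilde\Delta_t]$. As $F$ is contractible, $[\tilde\Delta_t]$ restricts to a torsion class on the link, and so to zero. By Mayer--Vietoris there is $A_t\in H^2(X_t;\Z)$ which restricts to $a$ on $W'$ and to $n[\tilde\Delta_t]$ on $\mathcal N_t\setminus p$.

The class $2A_t-\pi^*\lambda$ vanishes on $\mathcal N_t\setminus p$ and on $F$. On $\mathcal N_t$ it is therefore the coboundary of a class in $H^1(\partial F;\Z)$, that is, a class $e_t$ as in the statement. Now $2A_t-\pi^*\lambda-e_t$ vanishes on $\mathcal N_t$. This gives \eqref{halfeq} with $u_t\in H^2_c(W;\Z)$.

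The image $\bar u$ of $u_t$ in $H^2(Z;\Z)$ agrees with $2a-\pi^*\lambda$ on $W'$. Thus $\bar u=2a-\pi^*\lambda+mD+\sum m_iR_i$. Pairing with $D$ gives $m=0$, so $\bar u$ is orthogonal to $\pi^*H^2(Y)$. It also vanishes on $B$. Hence $u_t\in\hat T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Let $A,\beta,s$ satisfy \eqref{data}. After scaling, $\beta=K+\pi^*\mu$ with $\mu\cdot L=0$. Put $\lambda=\pi_*A$, so that $A_\Lambda=\frac12\pi^*\lambda$.

Apply Lemma \ref{half} along a sequence $t\to0$. For $v\in\hat T$ we may replace $(A_t,u_t)$ by $(A_t+\Psi v,u_t+2v)$. Since $\hat T/2\hat T$ is finite, we may pass to a subsequence and assume that $u_t=u$ is constant.

The class $e_t$ is orthogonal to itself, to $\Psi\hat T$ and to $\pi^*H^2(Y)$. So the specialization $A'$ of $A_t$ to a smooth surface $M$ near $X_t$ satisfies
\[
A'_\Lambda=A_\Lambda,\qquad (A'_V)^2=u^2/4,\qquad A'\cdot f=u\cdot f_2/2,
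\]
where $f\in V$ is the specialization of $\Psi f_2$. In particular $u\cdot f_2$ is even. Adding a multiple of $2f_1$ to $u$, we arrange $A'\cdot f=1$. As $A'-A$ lies in the even lattice $V$, we have $A'^2\equiv A^2\pmod 2$. Adding $2mf_2$ to $u$ changes $A'^2$ by $2m$. Thus we can fix $u$ so that $A'$ is a substitute for $A$.

On $X_0$ put $\gamma=\pi^*\mu+\frac s2u$. It vanishes on $\bar B$, and
\[
D^2+(\nu^*\gamma)^2=(\beta+sA_V)^2>0 .
\]
By Theorems \ref{k3} and \ref{gluing}, $\beta+\frac s2u$ is symplectic on $X_0$. By Lemma \ref{special}, $\beta+\frac s2\Psi u$ is symplectic on $X_t$ for small $t$ in our sequence. By Lemma \ref{torus}, so is
\[
\beta+\tfrac s2(\Psi u+e_t)=\beta+s\big(A_t-\tfrac12\pi^*\lambda\big).
\]
A second use of Lemma \ref{special} gives $\beta+sA'_V\in\mathcal C_M$. Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{cor}\label{noether}
For every $p_g\ge3$, Conjecture \ref{conj} holds for some minimal surface with $K^2=2p_g-4$. If $8\nmid K^2$, it holds for all of them.
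\end{cor}

\begin{proof}
Let $(Y,L)$ be the plane with $L=\mathcal O(1)$, or a rational normal scroll isomorphic to $\mathbb F_0$ or $\mathbb F_1$. Every degree $L^2\ge1$ occurs, and $K^2=2L^2$, $p_g=L^2+2$. When $8\nmid K^2$ there is only one deformation class with these invariants \cite{Ho}.
\end{proof}

\subsection{Complete intersections}

We now prove Theorem \ref{ci}. Put $N_i=d_1\cdots d_i$ and $N=N_k=h^2$. The class $K=(\sum d_i-k-3)h$ is a positive even multiple of $h$, so $H^2(M;\Z)$ is even. Let $A,\beta,s$ satisfy \eqref{data}. We may take $\beta=h$. Put $r=A\cdot h/N$.

\subsubsection{A tower of abelian surfaces}
Write $H^2(T^4;\Z)$ as a sum of three hyperbolic planes with standard bases $e_i,f_i$, and put
\[
L=e_1+\tfrac N2f_1,\qquad a=(A\cdot h)f_1+e_2+\tfrac{A^2}2f_2,\qquad f=f_2 .
\]
Then $\gamma=s(a-rL)$ is orthogonal to $L$, and $N+\gamma^2>0$. Every positive plane in $L^\perp$ is the period of a complex torus on which $L$ is ample. By Lemma \ref{plane} we can choose such a torus $S_k$ with N\'eron--Severi group $\Z L$ and $N+(\gamma^{1,1})^2>0$.

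The polarization has type $(1,N/2)$. Dividing one vector of a symplectic basis of the lattice successively by $d_k,\dots,d_2$ gives isogenies
\[
S_k\to S_{k-1}\to\dots\to S_1 .
\]
Here $S_i\to S_{i-1}$ has cyclic kernel $G_i$ of order $d_i$, and $L$ descends to a polarization of type $(1,N_i/2)$ generating the N\'eron--Severi group of $S_i$. Choose a line bundle in this class on $S_1$. We write $L$ for it and for all its pullbacks. Let $Y_1=\CP^3$, with $L=\mathcal O(1)$. For $i\ge2$ let $Y_i$ be the total space of $L$ over $S_{i-1}$.

\begin{lemma}\label{maps}
For each $i$ there is a finite birational map $\nu_i$ from $S_i$ onto a hypersurface $\Sigma_i\subset Y_i$, with $\nu_i^*L=L$, such that every curve in $\Sigma_i$ has $L$-degree divisible by $N_i$. For $i\ge2$ the map lies over $S_{i-1}$, and $\Sigma_i$ is given by a monic polynomial of degree $d_i$ in the fiber coordinate $y_i$.
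\end{lemma}

\begin{proof}
Every curve on $S_i$ has degree divisible by $N_i$. So only curves on which $\nu_i$ is not birational need attention.

Since $d_1\ge10$ and $S_1$ contains no elliptic curve, $L$ is very ample on $S_1$ \cite[\S10.4]{BL}. Let $\nu_1$ be a general projection to $\CP^3$. Its image has ordinary singularities. By Franchetta's theorem the double curve is irreducible, as $S_1$ is not the Veronese surface (see \cite[Thms.~2.5, 2.6]{CF}). By adjunction its preimage has class $(d_1-4)L$. Its degree $d_1(d_1-4)/2$ is thus divisible by $d_1$.

For $i\ge2$ define $\nu_i$ by a general $\sigma\in H^0(S_i,L)$. The image is given by $\prod_{g\in G_i}(y_i-g^*\sigma)=0$. Suppose that $\nu_i$ is not birational on an irreducible curve. Then, for some $g\neq0$, that curve is $g$-invariant and lies in the divisor of $\sigma-g^*\sigma$. This divisor is reduced and irreducible, because its class generates the N\'eron--Severi group. So $\sigma-g^*\sigma$ is an eigenvector of $g^*$. But all characters of $G_i$ occur in $H^0(S_i,L)$, and $g$ has order at least $3$. Hence $\sigma-g^*\sigma$ has nonzero components in two different eigenspaces, a contradiction. In particular $\sigma\ne g^*\sigma$, so $\nu_i$ is birational.
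\end{proof}

Choose a reduced curve $C_1\subset S_1$ containing the images of all the sets $\nu_i^{-1}(\operatorname{Sing}\Sigma_i)$. Let $C_i$ be its preimage in $S_i$. Then $C_i=\nu_i^{-1}(\nu_iC_i)$, and a positive multiple of $C_i$ is numerically equivalent to $L$.

\subsubsection{Descending the tower}
Let $P_i$ be the total space of $L^{\oplus(k-i)}$ over $Y_i$, with fiber coordinates $y_{i+1},\dots,y_k$, and put $P_{k+1}=S_k$. Thus $P_{i+1}$ is the total space of $L^{\oplus(k-i)}$ over $S_i$, and $P_1$ is open in $\CP^{k+2}$. As before, each $P_i$ has a K\"ahler form $\kappa$ in the class $L$.

Consider surfaces $Z\subset P_{i+1}$ given by equations
\[
y_l^{d_l}+\sum_{m=1}^{d_l}c_{lm}\,y_l^{d_l-m}=0,\qquad c_{lm}\in H^0(S_i,mL),\quad i<l\le k .
\]
Let $\mathcal Z_i$ be the family of those satisfying the following conditions:
\begin{itemize}
\item $Z$ is smooth, and \'etale over $S_i$ above the singular points of $C_i$;
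\item the pullback of $C_i$ is smooth at all other points;
\item each component of $C_i$ has irreducible preimage.
\end{itemize}
These conditions are Zariski open. By Bertini's theorem they hold for the \emph{special} members $y_l^{d_l}=c_l$, where the $c_l$ are general sections pulled back from $S_{i-1}$ (from $\CP^3$ if $i=1$). Irreducibility holds there because the $c_l$ have simple zeros at distinct points of each component.

So $\mathcal Z_i$ is nonempty and connected, and $\mathcal Z_k=\{S_k\}$. Give each member the ample boundary $D$ which is a multiple of the pullback of $C_i$ and has class $L$. The family is regular. Indeed, above the singular points of $C_i$ we use the lift which projects to zero in $S_i$, and elsewhere the boundary is relatively smooth. Consider the following statement.

\medskip
\noindent$(H_i)$ \emph{On $Z\in\mathcal Z_i$ there are integral classes $a,f$ with $a^2=A^2$ and $a\cdot f=1$, such that $a-rL$ and $f$ vanish on $B$ and $s(a-rL)\in\mathcal R(Z,D)$.}
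\medskip

By Lemma \ref{transport} this does not depend on the member. By Lemma \ref{hodge}, $(H_k)$ holds.

Assume $(H_i)$ and take $Z$ special. Let $X_0\subset P_i$ be given by the equation of $\Sigma_i$ together with $y_l^{d_l}=c_l$ for $l>i$. Let $\bar B\subset X_0$ be the preimage of $\nu_iC_i$. Then $\nu_i$ induces a map $\nu:Z\to X_0$ as in Theorem \ref{gluing}. Each component of $\nu_iC_i$ has irreducible preimage, for the same reason as above. By Lemma \ref{maps}, all components of $\bar B$ therefore have degree divisible by $N_id_{i+1}\cdots d_k=N$.

Lemma \ref{descend} now gives integral classes $a_0,f_0$ on $X_0$ which pull back to $a,f$, and such that $a_0-rL$ and $f_0$ vanish on $\bar B$. By Theorem \ref{gluing}, the class $L+s(a_0-rL)$ is symplectic relative to $\bar B$.

If $i\ge2$, then $X_0$ is a limit of members of $\mathcal Z_{i-1}$, whose boundaries approach $\bar B$. Lemma \ref{special} gives $(H_{i-1})$, with the classes $\Psi a_0$ and $\Psi f_0$.

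If $i=1$, then $X_0$ is a limit of smooth complete intersections $M$ of multidegree $(d_1,\dots,d_k)$. The class $A'=\Psi a_0$ satisfies $A'\cdot h=rN=A\cdot h$ and $A'^2=A^2$. It pairs to $1$ with $\Psi f_0\in V$. So it is a substitute for $A$, and $h+sA'_V\in\mathcal C_M$ by Lemma \ref{special}. Theorem \ref{ci} follows from Lemma \ref{reduce}. \qed

\begin{remark}
The hypotheses on the degrees are needed in Lemma \ref{maps}. If $d_i$ is even for some $i\ge2$, the element of order two in $G_i$ produces a double curve of degree $N_i/2$. We do not settle the remaining multidegrees.
\end{remark}

\section{Appendix}

We prove Lemma \ref{reduce}. Write $U$ for the hyperbolic plane. Let $O^\#(V)$ be the group of isometries of $V$ which act trivially on $V^*/V$ and preserve the orientation of maximal positive subspaces. We use two known results.

\begin{enumerate}
\item (Ebeling \cite{E1}, \cite[\S5.3]{E2}; see also \cite{Be}.) Let $V$ be generated by a set of $(-2)$-vectors which form one orbit of the group generated by their reflections. Suppose that this vanishing lattice contains that of the singularity $E_{12}:z^2=y^3+x^7$. Then the reflection group is $O^\#(V)$.
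\item (Eichler; see \cite[Prop.~3.3]{GHS}.) Let $V$ be even and contain $U\oplus U$. Two primitive vectors of $V^*$ with the same square and the same class in $V^*/V$ are equivalent under $O^\#(V)$.
\end{enumerate}

\begin{lemma}\label{monodromy}
For the surfaces of Section \ref{apps}, $V$ is even and contains $U\oplus U\oplus E_8(-1)$. Every element of $O^\#(V)$, extended by the identity on $\Lambda$, is induced by a diffeomorphism.
\end{lemma}

\begin{proof}
The lattice displayed is the Milnor lattice of $E_{12}$, so it suffices to check the hypotheses of (1) for the vanishing cycles.

View a complete intersection as a divisor of degree $d_1$ in a smooth threefold. By Lefschetz theory \cite[Ch.~2, 3]{Vo}, the vanishing cycles generate $V$ and form one orbit. Since $d_1\ge7$, some member has an $E_{12}$ point.

For double covers the discriminant in $H^0(2L-2K_Y)$ is irreducible, so again there is one orbit. The class $2L-2K_Y$ is a sum of four very ample classes, none of them the class of a line in $\CP^2$. Take four general curves in these classes tangent to one general tangent vector of $Y$. Their union has an isolated singularity of weighted order at least $8$, for the weights $(1,2)$ on suitable coordinates $(x,y)$. Adding $\epsilon(y^3+x^7)$ deforms it locally to $E_{12}$. Its vanishing lattice, and hence that of the family, contains that of $E_{12}$.

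It remains to show that the vanishing cycles generate $V=\ker\pi_*$. For general $b,b_1$, the threefold $\mathcal X=\{z^2=b+tb_1\}\subset P\times\mathbb C$ is a Lefschetz fibration over $\mathbb C$. So $H_2(\mathcal X)$ is the quotient of $H_2(M)$ by the vanishing cycles. Let $\tilde P$ be the blow-up of $P$ along the curve $\Sigma=\{z^2=b,\ b_1=0\}$. Then $\mathcal X=\tilde P\setminus E$, where $E$ is the strict transform of $\{b_1=0\}$. Consider the Gysin sequence
\[
H_3(\tilde P)\to H_1(E)\to H_2(\mathcal X)\to H_2(\tilde P)\to H_0(E).
\]
The first map sends the exceptional $3$-cycle over a loop in $\Sigma$ to that loop. It is onto, because $\Sigma$ is a ramified double cover of the curve in $Y$ onto which $E$ retracts. Moreover $H_2(\tilde P)=H_2(Y)\oplus\Z$, and the second summand is generated by an exceptional fiber, which meets $E$ once. Hence $H_2(\mathcal X)$ injects into $H_2(Y)$, as required.
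\end{proof}

\begin{lemma}\label{dense}
If $\gamma\in V\otimes\R$ is not a real multiple of a rational vector, its $O^\#(V)$-orbit is dense in the set of nonzero vectors of square $\gamma^2$.
\end{lemma}

\begin{proof}
The group $G=SO^0(V\otimes\R)$ acts transitively on this set, and $\Gamma=G\cap O^\#(V)$ is a lattice in $G$. The identity component $H$ of the stabilizer of $\gamma$ is generated by unipotent elements. By Ratner's theorem \cite{Ra}, the closure of $\Gamma H$ is $\Gamma H'$, where $H'\supset H$ is a closed connected subgroup in which $\Gamma\cap H'$ is a lattice.

As an $H$-module, $\mathfrak g/\mathfrak h\cong\gamma^\perp$. Its only submodules are $0$, $\gamma^\perp$ and, if $\gamma^2=0$, the line $\R\gamma$. The line corresponds to a parabolic subgroup, which is not unimodular and has no lattice. If $H'=H$, the Borel density theorem \cite[\S4.7]{Mo} shows that $\Gamma\cap H$ has the same fixed vectors as $H$. The line $\R\gamma$ would then be rational. So $H'=G$.
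\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
Evenness is part of Lemma \ref{monodromy}. Since $\mathcal C_M=-\mathcal C_M$, it suffices to treat $\alpha\in\mathcal P^K$. Write $\alpha=\beta+\gamma$ with $\beta\in\Lambda\otimes\R$ and $\gamma\in V\otimes\R$.

Suppose first that $\gamma=su$ with $s\in\R$ and $u$ primitive in $V^*$. By unimodularity $u=A_V$ for an integral class $A$, and \eqref{data} holds. Let $A'$ be the substitute given by the hypothesis. The vector $A'_V$ is primitive in $V^*$, because it pairs to $1$ with an element of $V$. It has the same square as $u$, and $A'_V-u=A'-A\in V$. By (2) and Lemma \ref{monodromy}, a diffeomorphism takes $\beta+sA'_V$ to $\alpha$. Hence $\alpha\in\mathcal C_M$.

Otherwise choose a nonzero real multiple $\gamma'$ of a vector in $U\subset V$ with $\gamma'^2=\gamma^2$. By the first case, $\beta+\gamma'$ lies in the open set $\mathcal C_M$. By Lemmas \ref{dense} and \ref{monodromy}, a diffeomorphism takes $\alpha$ into $\mathcal C_M$.
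\end{proof}

\end{document}
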